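\documentclass[10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\bb}{\hat{b}}
\newcommand{\UU}{\hat{U}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}
\pagestyle{plain}

\title{Equivariant counts of pointed hyperelliptic curves: a short proof in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergstr\"om proved that the $\s_n$-equivariant numbers of points over finite fields of the moduli space $\Hh_{g,n}$ of pointed hyperelliptic curves obey recurrence relations in $g$, and he determined these numbers for $n\leq 7$. We obtain the relations from one double count, valid in every characteristic, of sections of line bundles on double covers of $\Pb^1$. A little linear algebra then gives the results for $n\leq 7$, without the counts of curves of genus $1$ on which the original proof depends.
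\end{abstract}

\maketitle

\section{Introduction}
The traces of Frobenius on the $\s_n$-equivariant Euler characteristic of $\Hh_{g,n}$, the moduli space of smooth hyperelliptic curves of genus $g$ with $n$ marked points, can be found by counting curves over a field with $q$ elements. The main theorem of Bergstr\"om's article \cite{B} is a system of recurrence relations in $g$ for these counts (Theorems 4.12, 4.14 and 5.2 there for odd $q$, and Theorems 9.11--9.13 for even $q$). He deduces that for $n\leq 7$ each count is given by one polynomial for odd $q$ and one for even $q$, and that the two coincide for $n\leq 5$. We will prove these statements, with the same ranges of $g$.

The plan in \cite{B} is to sum over all equations of a given degree, singular or not, and to evaluate the sum by interpolation. We keep this plan. Most of the work lies in relating the singular equations to the smooth ones. For odd $q$ this is done in \cite{B} by removing a square factor. For even $q$ it takes a criterion for smoothness, an equivalence relation on equations, a reduction procedure, and a proof that the outcome of the procedure is unique. In both cases the point at infinity needs an argument of its own.

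Here we go in the other direction, and ask for all the equations of a given smooth curve. They are the characteristic polynomials of the sections of a line bundle, and one exact sequence counts these sections (Lemma~\ref{lem-count}). No equation has to be reduced or tested for smoothness, and infinity is a point like any other. The characteristic enters only at the last step, through the question of whether the discriminant $h^2-4f$ depends upon $f$.

For $n=6$ and $n=7$ the proof in \cite{B} also uses the equivariant counts of $\mathcal M_{1,n}$, made with plane cubics in \cite[Section 15]{B3}. We replace them by the observation that a certain subspace is its own orthogonal complement (Lemma~\ref{lem-edge}). No result of \cite{B} or \cite{B3} is used below. The cohomological applications in \cite[Section 11]{B} follow from the counts as they do there, and we do not repeat them.

\section*{Acknowledgements}
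The numbers $u_g$, the interpolation step and the induction in genus $0$ are taken from \cite{B}, where the method is credited to a suggestion of Katz and the reduction of equations in even characteristic to an early version of the article \cite{BG} by Brock and Granville. Producing an equation from a section is the classical construction of hyperelliptic equations, see \cite[Section 7.4]{Liu}. Generators of quadratic function fields are also counted in work on points of given height, see \cite{KT}. Choosing the points before the equation, as in Lemma~\ref{lem-edge}, is a standard device, used for plane curves in \cite{B3}. For another way of counting double covers with local conditions, by class field theory and for odd $q$, see \cite{BDF}.

\section*{Outline}
The contents of the sections are as follows.
\begin{itemize}
\item[$\star_2$] The equivariant counts are expressed through moments $a_\lambda|_g$ of traces of Frobenius.
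\item[$\star_3$] The moments are split into sums $u_g$ over double covers of $\Pb^1$.
\item[$\star_4$] The double count gives the recurrence relations for $u_g$ (Theorem~\ref{thm-rec}).
\item[$\star_5$] These give the recurrence relation for $a_\lambda|_g$ (Theorem~\ref{thm-a}).
\item[$\star_6$] The initial values that we need are computed.
\item[$\star_7$] The counts are determined for $n\leq 7$ (Theorem~\ref{thm-seven}).
\end{itemize}

\section{Equivariant counts and moments}\label{sec-equiv}
Throughout, $k$ is a field with $q$ elements, $k_s\subset\bar k$ is its extension of degree $s$, and $F$ is Frobenius. For $g\geq2$, the equivariant count of $\Hh_{g,n}$ consists of the numbers $\abs{H_{g,n}^{F\sigma}}$, for $\sigma\in\s_n$, of fixed points on the coarse moduli space over $\bar k$. For a curve $C$ over $k$ put $a_s(C):=1+q^s-\abs{C(k_s)}$.

\begin{dfn}
For a partition $\lambda=[1^{\lambda_1},\ldots,\nu^{\lambda_\nu}]$, of \emph{weight} $\abs\lambda:=\sum_i i\lambda_i$, put
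$$a_\lambda|_g:=\sum_{[C]}\frac1{\abs{\Aut_k(C)}}\prod_i a_i(C)^{\lambda_i},$$
where $[C]$ runs over the $k$-isomorphism classes of hyperelliptic curves of genus $g$.
\end{dfn}

We use the standard mass formula (see \cite[Lem.~10.7.5]{KS} and \cite[Prop.~5.1]{GV}): a pointed curve whose class is fixed by $F\sigma$ has models over $k$ on which $F\sigma$ fixes the tuple of marked points, and the reciprocals of the orders of the automorphism groups of these models add up to $1$. If $\sigma$ has cycle type $\lambda$, such a tuple on $C$ amounts to $\lambda_i$ nonconjugate points of degree $i$ for each $i$. Hence, with $\mu$ the M\"obius function,
$$\abs{H_{g,n}^{F\sigma}}=\sum_{[C]}\frac1{\abs{\Aut_k(C)}}\prod_i\prod_{j=0}^{\lambda_i-1}\Bigl(-ij+\sum_{e\mid i}\mu(i/e)\bigl(1+q^e-a_e(C)\bigr)\Bigr).$$
The right hand side is $\pm a_\lambda|_g$ plus a $\Z[q]$-linear combination of moments of lower weight. So the equivariant counts for $n\leq N$ and the moments of weight at most $N$ are $\Z[q]$-linear combinations of each other, by formulas independent of $g$ and $k$. In particular, $a_\lambda|_g$ is an integer for $g\geq2$.

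\section{Hyperelliptic curves as double covers}
\begin{dfn}
A \emph{double cover} $\pi:C\to\Pb^1$ is the normalization of $\Pb^1$ in an algebra $L$ over $K:=k(x)$ which is either a separable quadratic extension or $K\times K$. Its genus is $1-\chi(\Oo_C)$. Let $\Cc_g$ be a set of representatives, up to isomorphism over $\Pb^1$, of the double covers of genus $g$.
\end{dfn}

A double cover is finite and flat of degree $2$, and it has exactly two automorphisms over $\Pb^1$. It is geometrically connected unless $L$ is $K\times K$ or $k_2(x)$, and these two covers make up $\Cc_{-1}$. That $\Cc_g$ is finite will be clear from the proof of Lemma~\ref{lem-count}.

A hyperelliptic curve $C$ of genus $g\geq2$ has $\abs{\mathrm{PGL}_2(k)}=q^3-q$ maps of degree $2$ to $\Pb^1$, and $\Aut_k(C)$ permutes them with stabilizers of order $2$. It therefore occurs $2(q^3-q)/\abs{\Aut_k(C)}$ times in $\Cc_g$, and
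$$a_\lambda|_g=\frac1{2(q^3-q)}\sum_{C\in\Cc_g}\prod_i a_i(C)^{\lambda_i}.$$
For $g\leq1$ we take this as the definition of $a_\lambda|_g$.

For a point $\alpha\in\Pb^1(\bar k)$ of degree $e$, let $1+\tau_C(\alpha)$ be the number of points of $C(k_e)$ above $\alpha$. Thus $\tau_C(\alpha)$ is $1$, $-1$ or $0$ according as $\alpha$ is split, inert or ramified. If $e\mid s$, there are $1+\tau_C(\alpha)^{s/e}$ points of $C(k_s)$ above $\alpha$, so
\begin{equation}\label{eq-as}
-a_s(C)=\sum_{\alpha\in\Pb^1(k_s)}\tau_C(\alpha)^{s/\deg\alpha}.
\end{equation}

\begin{dfn}
A \emph{pair} $(\nn;\rr)$ consists of tuples $(n_1,\ldots,n_m)$ and $(r_1,\ldots,r_m)$ of positive integers, where $m\geq0$. Its \emph{degree} is $\abs\nn:=\sum n_i$ and its \emph{weight} is $\sum n_ir_i$. Let $A(\nn)$ be the set of tuples $(\alpha_1,\ldots,\alpha_m)$ of pairwise nonconjugate points of $\Pb^1(\bar k)$ with $\deg\alpha_i=n_i$. Put
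$$T_C^{(\nn;\rr)}:=\sum_{\alpha\in A(\nn)}\prod_{i=1}^m\tau_C(\alpha_i)^{r_i},\qquad
u_g^{(\nn;\rr)}:=\frac1{2(q^3-q)}\sum_{C\in\Cc_g}T_C^{(\nn;\rr)}.$$
\end{dfn}

These sums depend only upon the parities of the $r_i$, and not upon the order of the indices $i$.

\begin{lem}\label{lem-dec}
The moment $a_\lambda|_g$ is a linear combination, with integer coefficients independent of $g$ and $k$, of numbers $u_g^{(\nn;\rr)}$ of weight $\abs\lambda$ for which $\prod_i(1-t^{n_i})$ divides $\prod_i(1-t^i)^{\lambda_i}$.
\end{lem}
\begin{proof}
Multiply $T_C^{(\nn;\rr)}$ by \eqref{eq-as}. The new point is conjugate either to none of the $\alpha_i$ or to exactly one. With $\mathbf e_i$ the $i$th unit vector, this gives
\begin{equation}\label{eq-prod}
-a_s(C)\,T_C^{(\nn;\rr)}=\sum_{e\mid s}T_C^{((\nn,e);(\rr,s/e))}+\sum_{i:\,n_i\mid s}n_i\,T_C^{(\nn;\rr+(s/n_i)\mathbf e_i)}.
\end{equation}
In each term the weight has grown by $s$, and $\nn$ has gained at most one entry, which divides $s$. Start from the empty pair, for which $T_C=1$, and apply \eqref{eq-prod} once for each part of $\lambda$.
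\end{proof}

\section{Recurrence relations for $u_g$ in any characteristic}
We fix a pair $(\nn;\rr)$, drop it from the notation, and put $J:=\abs{A(\nn)}/(q^3-q)$.

\begin{dfn}
For $\alpha\in A(\nn)$, let $\bb_j$ be the number of effective divisors of degree $j$ on $\Pb^1_k$ that contain none of the $\alpha_i$. For $g\geq-1$ put $\UU_g:=\sum_{j=0}^{g+1}\bb_j\,u_{g-j}$.
\end{dfn}

Removing $m$ Euler factors from the zeta function of $\Pb^1$ gives
\begin{equation}\label{eq-zeta}
\sum_{j\geq0}\bb_jt^j=\frac{\prod_i(1-t^{n_i})}{(1-t)(1-qt)}.
\end{equation}
So $\bb_j$ does not depend upon $\alpha$, and
\begin{equation}\label{eq-series}
\sum_{g\geq-1}u_gt^{g+1}=\frac{(1-t)(1-qt)}{\prod_i(1-t^{n_i})}\sum_{g\geq-1}\UU_gt^{g+1}.
\end{equation}

\begin{dfn}
Let $V_d:=H^0(\Pb^1,\Oo(d))$ be the space of binary forms of degree $d$ over $k$. Forms are evaluated at points in the coordinates $(x,1)$ or $(1,0)$. For $d\geq0$, $(h,f)\in V_d\times V_{2d}$ and a point $\beta$ of degree $e$, let $1+\tau_{h,f}(\beta)$ be the number of distinct roots in $k_e$ of $Y^2-h(\beta)Y+f(\beta)$. For $\alpha\in A(\nn)$ put
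$$S_{d,\alpha}:=\sum_{\substack{(h,f)\in V_d\times V_{2d}\\ h^2\neq4f}}\ \prod_{i=1}^m\tau_{h,f}(\alpha_i)^{r_i}.$$
\end{dfn}

Since finite fields are perfect, $\tau_{h,f}(\beta)=0$ exactly when $h^2-4f$ vanishes at $\beta$.

\begin{lem}\label{lem-count}
For all $d\geq0$ and $\alpha\in A(\nn)$,
$$2S_{d,\alpha}=q^{d+1}(q-1)\sum_{j=0}^{d}\bb_j\sum_{C\in\Cc_{d-1-j}}\ \prod_{i=1}^m\tau_C(\alpha_i)^{r_i}.$$
\end{lem}
\begin{proof}
Let $C\in\Cc_g$ and put $j:=d-1-g$. The section $1$ of the rank $2$ bundle $\pi_*\Oo_C$ vanishes nowhere, so $\pi_*\Oo_C/\Oo$ is a line bundle. Its Euler characteristic is $-g$, so it is isomorphic to $\Oo(-g-1)$. Twisting by $\Oo(d)$, whose $H^1$ vanishes, we get an exact sequence
\begin{equation}\label{eq-exact}
0\longrightarrow V_d\longrightarrow H^0\bigl(C,\pi^*\Oo(d)\bigr)\xrightarrow{\;y\mapsto\bar y\;}V_j\longrightarrow0.
\end{equation}
A section $y$ has a trace $h\in V_d$ and a norm $f\in V_{2d}$. In a local trivialization of $\Oo(d)$, the elements $1,y$ form a basis of $\pi_*\Oo_C$ exactly where $\bar y$ does not vanish, and there $\pi_*\Oo_C=\Oo[Y]/(Y^2-hY+f)$.

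We claim that $(C,y)\mapsto(h,f)$, where $C$ has any genus and $\bar y\neq0$, is a two-to-one map onto the set of $(h,f)$ with $h^2\neq4f$. If $\bar y\neq0$, then $K[Y]/(Y^2-hY+f)$ is the separable algebra $L$ of $C$, so $h^2\neq4f$. Conversely, if $h^2\neq4f$, then this quotient is isomorphic to the algebra $L$ of exactly one of our representatives $C$, in exactly two ways. Each isomorphism takes $Y$ to a rational section $y$ of $\pi^*\Oo(d)$. Locally $y$ satisfies a monic equation with regular coefficients, so it is regular because $C$ is normal. This proves the claim.

If $\bar y(\alpha_i)\neq0$, the fiber of $C$ over $\alpha_i$ is given by $Y^2-h(\alpha_i)Y+f(\alpha_i)=0$, so $\tau_{h,f}(\alpha_i)=\tau_C(\alpha_i)$. If $\bar y(\alpha_i)=0$, then $y$ is a scalar on this fiber, its characteristic polynomial has a double root, and $\tau_{h,f}(\alpha_i)=0$. Finally, $(q-1)\bb_j$ nonzero forms $\bar y\in V_j$ vanish at none of the $\alpha_i$, and by \eqref{eq-exact} each has $q^{d+1}$ preimages $y$.
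\end{proof}

\begin{rmk}
The case $j=0$ shows that a cover in $\Cc_g$ has $q^{g+2}(q-1)/2$ smooth equations, of which $(q-1)/2$ have $h=0$ if $q$ is odd. In \cite{B} one sums over the former, for even $q$, and divides by $q^{g+2}(q-1)(q^3-q)$, or over the latter, for odd $q$, and divides by $(q-1)(q^3-q)$. Our $u_g$ and $a_\lambda|_g$ are therefore those of \cite{B}, also for $g\leq1$.
\end{rmk}

\begin{thm}\label{thm-rec}
For every pair $(\nn;\rr)$ and every $g\geq-1$,
$$\sum_{j=0}^{g+1}\bb_j\,u_{g-j}=\begin{cases}
J\,\bb_{2g+2}&\text{if all $r_i$ are even and $q$ is odd;}\\
J\,q^{g+1}\bb_{g+1}&\text{if all $r_i$ are even and $q$ is even;}\\
0&\text{if some $r_i$ is odd and $g\geq(\abs\nn-3)/2$.}
\end{cases}$$
\end{thm}
\begin{proof}
Put $d:=g+1$. Summing Lemma~\ref{lem-count} over $\alpha$ gives
\begin{equation}\label{eq-US}
\UU_g=\frac1{q^3-q}\sum_{\alpha\in A(\nn)}\frac{S_{d,\alpha}}{q^{d+1}(q-1)}.
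\end{equation}

If all $r_i$ are even, then $S_{d,\alpha}$ is the number of $(h,f)$ for which $h^2-4f$ is nonzero and vanishes at no $\alpha_i$. For odd $q$ we may choose $h$ and $h^2-4f$ independently, so $S_{d,\alpha}=q^{d+1}(q-1)\bb_{2d}$. For even $q$ the condition is on $h$ alone, so $S_{d,\alpha}=q^{2d+1}(q-1)\bb_d$.

Suppose that some $r_i$ is odd and that $\abs\nn\leq2d+1$. The $(h,f)$ with $h^2=4f$ may be included in $S_{d,\alpha}$, since they contribute $0$. The evaluation map $V_{2d}\to\prod_ik_{n_i}$ is surjective, because its kernel is isomorphic to $V_{2d-\abs\nn}$, of dimension $2d+1-\abs\nn$. So the values $f(\alpha_i)$ are independent and uniformly distributed. For fixed $a\in k_{n_i}$, each element of $k_{n_i}$ is a root of $Y^2-aY+b$ for exactly one $b$, so the mean number of roots is $1$. For fixed $h$, a factor $\tau_{h,f}(\alpha_i)^{r_i}$ with $r_i$ odd thus has mean $0$, and $S_{d,\alpha}=0$.
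\end{proof}

Subtracting $q$ times the relation for $g-1$ from the relation for $g$ gives the form stated in \cite[Theorems 4.14 and 9.12]{B}. By \eqref{eq-zeta}, its coefficients $\bb_j-q\bb_{j-1}$ are those of $\prod_i(1-t^{n_i})/(1-t)$. For a nonempty pair we thus have $\bb_j=q\bb_{j-1}$ when $j\geq\abs\nn$, and so, for both parities of $q$,
\begin{equation}\label{eq-tail}
\UU_g=J\,\bb_{\abs\nn-1}\,q^{2g+3-\abs\nn}\qquad\text{if all $r_i$ are even and $g\geq\abs\nn-2$.}
\end{equation}

\begin{exa}\label{exa-empty}
For the empty pair, the series \eqref{eq-series} equals $J(1-q^2t^2)/(1-q^2t)$ if $q$ is odd and $J(1-t)/(1-q^2t)$ if $q$ is even. In both cases the moment of weight $0$ is $q^{2g-1}$ for $g\geq1$.
\end{exa}

\section{The linear recurrence relation for $a_\lambda|_g$}
\begin{thm}\label{thm-a}
Let $\lambda$ have weight $n\geq1$, and write
$$\frac1{X-1}\prod_i(X^i-1)^{\lambda_i}=\sum_{j=0}^{n-1}c_jX^{n-1-j}.$$
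There is an explicit rational function $\kappa_\lambda$ such that, for every finite field,
$$\sum_{j=0}^{n-1}c_j\,a_\lambda|_{g-j}=\kappa_\lambda(q)\,q^{2g}\qquad\text{for $g\geq n-1$.}$$
\end{thm}
\begin{proof}
It suffices to prove such a relation for each $u_g^{(\nn;\rr)}$ in Lemma~\ref{lem-dec}. By that lemma,
$$\sum_l\rho_lt^l:=(1-qt)\,\frac{\prod_i(1-t^i)^{\lambda_i}}{\prod_i(1-t^{n_i})}$$
is a polynomial of degree $n-\abs\nn+1$. Multiplying \eqref{eq-series} by $\sum_jc_jt^j$ gives $\sum_jc_ju_{g-j}=\sum_l\rho_l\UU_{g-l}$. If $g\geq n-1$, every index $g-l$ is at least $\abs\nn-2$, which is at least $(\abs\nn-3)/2$. If some $r_i$ is odd, the sum is therefore $0$ by Theorem~\ref{thm-rec}. Otherwise \eqref{eq-tail} shows that it is $q^{2g}\cdot J\,\bb_{\abs\nn-1}\sum_l\rho_l\,q^{3-\abs\nn-2l}$.
\end{proof}

By Section~\ref{sec-equiv} and Example~\ref{exa-empty}, the equivariant count of $\Hh_{g,n}$ is thus determined for all $g$ by the moments of weight at most $n$ in the genera $0,\ldots,n-2$.

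\section{Computing the initial values}
\begin{lem}\label{lem-odd}
If the weight of $(\nn;\rr)$ is odd, then $u_g=0$ for all $g$. If it is even, then $u_{-1}=J$.
\end{lem}
\begin{proof}
The quadratic twist, which composes Frobenius with the involution of the cover, permutes $\Cc_g$ and multiplies $\tau_C(\beta)$ by $(-1)^{\deg\beta}$. It therefore multiplies $T_C$ by $(-1)^{\sum n_ir_i}$. The set $\Cc_{-1}$ consists of the split cover, for which $T_C=\abs{A(\nn)}$, and its twist.
\end{proof}

\begin{lem}\label{lem-zero}
For a nonempty pair, $u_0$ is a linear combination, with integer coefficients independent of $k$, of the numbers $u_0$ of nonempty pairs of no greater weight in which all $r_i$ are even.
\end{lem}
\begin{proof}
If some exponent is odd, we lower it to $1$ and reorder, so that the pair reads $((\nn,s);(\rr,1))$. In genus $0$ we have $a_s(C)=0$. Equation \eqref{eq-prod} then expresses its term with $e=s$ through nonempty pairs of the same weight and smaller degree. Use induction on the degree.
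\end{proof}

When all exponents are odd, we can also go one step below the range of Theorem~\ref{thm-rec}.

\begin{lem}\label{lem-edge}
If all $r_i$ are odd and $\abs\nn=2g+4$, where $g\geq-1$, then $\UU_g=J\,q^{g+1}$.
\end{lem}
\begin{proof}
Put $d:=g+1$ and fix $\alpha\in A(\nn)$. Evaluation embeds $V_d$ and $V_{2d}$ in the algebra $R:=\prod_ik_{n_i}$ of dimension $2d+2$, and $V_{2d}$ is the kernel of a linear form $\ell$. As in the proof of Theorem~\ref{thm-rec}, $V_{2d}$ surjects onto $R/k_{n_i}$ for each $i$. Being a proper subspace, it then contains no factor $k_{n_i}$, and hence no nonzero ideal. So the bilinear form $\ell(yz)$ on $R$ is nondegenerate. The subspace $V_d$ is isotropic and of half the dimension, whence $V_d^\perp=V_d$.

We count in two ways the solutions $(h,f,y)\in V_d\times V_{2d}\times R$ of $y^2-hy+f=0$. Choosing $(h,f)$ first, we get
$$\sum_{(h,f)}\prod_i\bigl(1+\tau_{h,f}(\alpha_i)\bigr)=q^{3d+2}+S_{d,\alpha},$$
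because the nonempty proper subtuples of $\alpha$ contribute $0$ by the proof of Theorem~\ref{thm-rec}. Choosing $y$ first, we must solve $\ell(hy)=\ell(y^2)$ for $h\in V_d$. There are $q^{d+1}$ solutions if $y\in V_d$, and $q^d$ if $y\notin V_d=V_d^\perp$. The total is $q^{3d+2}+q^{d+1}(q^{d+1}-q^d)$. Thus $S_{d,\alpha}=q^{2d+1}(q-1)$, and \eqref{eq-US} gives the result.
\end{proof}

\section{Results for up to $7$ points}
\begin{thm}\label{thm-seven}
Let $g\geq2$ and $n\leq7$. Each moment $a_\lambda|_g$ of weight $n$, and each number $\abs{H_{g,n}^{F\sigma}}$, is given by one polynomial in $q$ for all odd $q$ and by one for all even $q$. These polynomials are determined for every $g$ by the formulas above, and the two are equal if $n\leq5$.
\end{thm}
\begin{proof}
By Section~\ref{sec-equiv}, Lemma~\ref{lem-dec}, Example~\ref{exa-empty} and Lemma~\ref{lem-odd}, we need only compute $u_g$ for pairs of weight $2$, $4$ or $6$. If all $r_i$ are even, Theorem~\ref{thm-rec} does this. Lemma~\ref{lem-zero} then gives $u_0$ for the remaining pairs. For these, Theorem~\ref{thm-rec} says that $\UU_g=0$ for all $g\geq1$, unless $g=1$ and $\abs\nn=6$. In that case all $r_i$ equal $1$, and Lemma~\ref{lem-edge} applies. So if some $r_i$ is odd,
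\begin{equation}\label{eq-final}
\sum_{g\geq-1}u_gt^{g+1}=\frac{(1-t)(1-qt)}{\prod_i(1-t^{n_i})}\Bigl(J+(u_0+\bb_1J)\,t+\varepsilon Jq^2t^2\Bigr),
\end{equation}
where $\varepsilon=1$ if $\abs\nn=6$ and $\varepsilon=0$ otherwise.

Since $\abs{A(\nn)}$ and $\bb_j$ are polynomials in $q$, this expresses $a_\lambda|_g$ as an element of $\Q(q)$ for each parity of $q$. It takes integer values at infinitely many integers, so it is a polynomial.

If $n\leq5$, the only pairs with all $r_i$ even that were used have degree $1$ or $2$. For these, $\UU_{-1}=J$ and \eqref{eq-tail} give every $\UU_g$ by the same formula for both parities.
\end{proof}

\begin{exa}
For the pair $((6);(1))$ we have $J=q^3+q-1$. Equation \eqref{eq-prod}, for the empty pair with $s=6$ and $s=2$, gives $u_0=-u_0^{((3);(2))}$, which is $-q^2$ for odd $q$. From \eqref{eq-final} we then read off $u_1=1-q^4$, $u_2=-q^6+q^2-q$ and $u_3=q^6+q^4-q^3$. These agree with \cite[Section 7.3]{B}, where they are derived from counts in genus $1$.
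\end{exa}

\begin{exa}
The bound $5$ in Theorem~\ref{thm-seven} is sharp. Let $\Delta$ denote the formula for even $q$ minus the formula for odd $q$. Write $\langle a,b\rangle$ for a pair with all $n_i=1$ that has $a$ odd and $b$ even exponents. Only $\langle0,3\rangle$, $\langle2,2\rangle$, $\langle4,1\rangle$ and $\langle6,0\rangle$ contribute to $\Delta a_{[1^6]}|_g$, and their coefficients are $15$, $45$, $15$ and $1$. For each of them $\Delta\UU_0=\Delta u_0$, and $\Delta\UU_g=0$ for $g\neq0$. For the first we have $\Delta u_0=q\bb_1-\bb_2=-1$, and \eqref{eq-prod} with $s=1$ then gives $1$, $-3$ and $15$ for the others. By \eqref{eq-series},
$$\sum_g\Delta a_{[1^6]}|_g\,t^{g+1}=\frac{15\,t(1-qt)}{(1-t)^2}\Bigl(\frac1{1-t}-1\Bigr)^3=\frac{15\,t^4(1-qt)}{(1-t)^5}.$$
Thus $\Delta a_{[1^6]}|_g=15\binom{g+1}4-15q\binom g4$, which is nonzero for $g\geq3$, as found in \cite[Section 10]{B}.
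\end{exa}

\begin{rmk}
In genus $2$, no moment of weight $6$ depends upon the parity of $q$. Write $a_\lambda|_g=\sum c_{(\nn;\rr)}u_g^{(\nn;\rr)}$ as in Lemma~\ref{lem-dec}. Again only $\UU_0$ can depend upon the parity, so by \eqref{eq-series} it suffices to show that $\Delta$ kills the coefficient of $t^j$ in $\sum c_{(\nn;\rr)}u_0^{(\nn;\rr)}/\prod_i(1-t^{n_i})$ for $j\leq2$. This coefficient is obtained by expanding $a_\lambda|_0$ with \eqref{eq-as}, and counting each tuple of points once for every effective divisor $D$ of degree $j$ supported on the closed points that the tuple meets. Fix $D$. Since $a_s(C)=0$, the part of the sum \eqref{eq-as} outside a subset of the support of $D$ is minus the part inside it. By inclusion-exclusion, $D$ therefore contributes a polynomial without constant term in the values of $\tau_C$ on its support, whose coefficients depend only upon $\lambda$ and the degrees of these points. Summing over $D$ leaves only pairs of degree $1$ or $2$. After lowering the exponents these have weight at most $4$, so $\Delta u_0=0$.
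\end{rmk}

\end{document}
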